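# A double-counting proof of the Hanna Neumann inequality for virtually free groups and virtually free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Klyachko–Ponfilenko theorem: if a group has a free subgroup of index $n$, then any two of its nontrivial free subgroups $A$ and $B$ satisfy $\operatorname{rank}(A\cap B)-1\le n(\operatorname{rank}(A)-1)(\operatorname{rank}(B)-1)$. The version for virtually free products is proved simultaneously. The Friedman–Mineyev theorem is not used and is obtained as the case $n=1$. The main step is to count certain finite subtrees of an ordered forest in two ways.

## 1. Introduction

Friedman [Fr14] and Mineyev ([Mi12a], [Mi12b]) independently confirmed the following conjecture of Hanna Neumann:

> *if $A$ and $B$ are nontrivial subgroups of a free group, then* $\operatorname{rank}(A\cap B)-1\le(\operatorname{rank}(A)-1)(\operatorname{rank}(B)-1)$.

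Klyachko and Ponfilenko [KP20] extended this to virtually free groups.

**Theorem 1.** *Let $G$ be a group, and let $A$, $B$, $F$ be nontrivial free subgroups of $G$. Then*
$$
\operatorname{rank}(A\cap B)-1\le|G:F|\cdot(\operatorname{rank}(A)-1)\cdot(\operatorname{rank}(B)-1).\tag{1}
$$

Infinite ranks and indices are treated as cardinals. The earlier bounds had an extra factor 6 [Za14] or were quadratic in the index [ASS15]. Examples in [KP20] show that (1) is sharp.

The second result of [KP20] concerns free products of *left-orderable* groups, that is, groups with a linear order invariant under left multiplication.

**Theorem 2.** *Let $F=\mathop{*}_{i\in I}G_i$ be a subgroup of finite index in a group $G$, with all $G_i$ left-orderable. Then (1) holds for all nontrivial free subgroups $A$ and $B$ of $G$ that meet every conjugate of every $G_i$ trivially.*

The case $F=G$ is due to Antolín, Martino and Schwabrow [AMS14]; see also [Iv17].

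This note gives a simpler proof of both theorems. We keep Mineyev's idea of expressing the rank as the number of orbits of *essential* edges in an ordered forest. The difficulty lies in proving this expression. In [KP20], it is deduced from a theorem quoted from [Mi12b]. Dicks's simplification of Mineyev's proof [D12], its extension [AMS14], and the self-contained proof of a generalisation of Theorems 1 and 2 by Klyachko and Zakharov [KZ21] all delete the essential edges and study the stabilisers of the remaining components. This takes three steps:

- a stabiliser cannot be too large, since an essential edge could then be constructed from the axes of two of its elements;
- a stabiliser cannot be trivial, as is seen by following a ray from the least adjacent essential edge;
- the rank is recovered from the stabilisers by Bass–Serre theory or by ping-pong and induction.

We replace all three steps with one double count (the counting lemma below), which uses nothing about the acting group. We also need no compatible choice of subforests for $A$ and $B$, because we start with a subforest for $A\cap B$ and take its translates.

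The forest in Section 3 is the induced forest of [KP20], and the injection on orbits used there is standard (see [Za14], Lemma 2). The finite subtrees that we count are those formed in Kruskal's algorithm [Kr56]. The description of inessential edges as least edges leaving finite sets is known from the theory of wired minimal spanning forests ([LPS06], Section 3). The first assertion of Theorem 3.12 in that paper is a probabilistic relative of the counting lemma, with a different proof. To my knowledge, the double count has not been applied to intersections of subgroups before.

## 2. Tools

Apart from basic facts about coverings of graphs, we use three classical results.

- A subgroup $K$ of a free group $H$ is free. If its index is finite, then $\operatorname{rank}(K)-1=|H:K|(\operatorname{rank}(H)-1)$ (the Schreier formula).
- The Cayley graph of a free group with respect to a basis is a tree. So is the Bass–Serre graph of a free product $F=\mathop{*}_{i\in I}G_i$, in which each $g\in F$ is joined to the cosets $gG_i$, $i\in I$ [Se80].
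- A free product of left-orderable groups is left-orderable; in particular, so is a free group ([Vi49], [DŠ20]).

Graphs are directed and group actions preserve directions, but directions play no role in connectedness. An action is *free* if all vertex stabilisers are trivial. For a finite graph $D$, the number $-\chi(D)$ is the number of edges minus the number of vertices.

Let a group $H$ act on a forest $L$. We call a subforest $P\subseteq L$ *$H$-admissible* if it is $H$-invariant, the quotient $P/H$ is finite, and $P$ has no finite components.

A forest is *ordered* if its edges carry a partial order in which any two edges of the same component are comparable. Let $e$ be an edge of an ordered forest $P$. Keep all vertices of $P$, but only the edges smaller than $e$. The two components of the resulting graph that contain the endpoints of $e$ are the *sides* of $e$. We call $e$ *essential in $P$* if both its sides are infinite. Enlarging the forest can only enlarge the sides, so

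$$
\text{an edge essential in a subforest of } P \text{ is essential in } P.\tag{2}
$$

**Counting lemma.** *Let a group $H$ act freely on an ordered forest, preserving the order, and let $P$ be an $H$-admissible subforest. Then the essential edges of $P$ form exactly $-\chi(P/H)$ orbits.*

**Proof.** Each vertex of $P$ has finite degree, because the action is free and $P/H$ is finite. The *boundary edges* of a subtree $S\subseteq P$ are the edges of $P$ with exactly one endpoint in $S$. Call a finite subtree a *cluster* if each of its edges is smaller than each of its boundary edges. In particular, every single vertex is a cluster.

Let $v$ be the number of orbits of vertices of $P$, and let $k_j$ be the number of orbits of edges with exactly $j$ finite sides ($j=0,1,2$). We count the orbits of clusters twice.

*By the least boundary edge.* The set of boundary edges of a cluster $S$ is finite, and it is nonempty because $P$ has no finite components. Let $e$ be its least element. All edges of $S$ are smaller than $e$ and no boundary edge is, so $S$ is a side of $e$. Conversely, a finite side of an edge $e$ is a cluster whose least boundary edge is $e$. Thus clusters correspond bijectively and equivariantly to pairs (an edge, a finite side of this edge). Hence they form $k_1+2k_2$ orbits.

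*By the greatest edge.* Let $S$ be a cluster other than a single vertex, and let $e$ be its greatest edge. The other edges of $S$ are smaller than $e$ and the boundary edges are greater, so $S$ consists of $e$ and the two sides of $e$. Conversely, if both sides of an edge $e$ are finite, then together with $e$ they form a cluster whose greatest edge is $e$. Thus the clusters other than single vertices correspond bijectively and equivariantly to the edges with two finite sides. Hence all clusters form $v+k_2$ orbits.

Comparing the counts gives $v=k_1+k_2$. Therefore $-\chi(P/H)=(k_0+k_1+k_2)-v=k_0$. ∎

The remaining lemma is a standard computation and involves no order.

**Rank lemma.** *Let a nontrivial free group $H$ act freely on a forest $L$ with $n<\infty$ components. Then*
$$
\sup\{-\chi(P/H)\;:\;P\subseteq L\text{ is }H\text{-admissible}\}=n(\operatorname{rank}(H)-1),
$$
*where an infinite rank is read as $\infty$.*

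**Proof.** Let $\Gamma_j$ be the components of $L/H$, and let $n_j$ be the number of trees of $L$ lying over $\Gamma_j$, so that $\sum n_j=n$. The group $\pi_1(\Gamma_j)$ is isomorphic to the stabiliser of one of these trees, which has index $n_j$ in $H$. By the Schreier formula,
$$
r_j:=\operatorname{rank}(\pi_1(\Gamma_j))-1=n_j(\operatorname{rank}(H)-1)\ge0 .
$$
A nonempty finite subgraph $D\subseteq\Gamma_j$ satisfies $-\chi(D)=b_1(D)-b_0(D)\le r_j$, where $b_0$ and $b_1$ are the Betti numbers. So the supremum is at most $\sum r_j=n(\operatorname{rank}(H)-1)$.

Conversely, by taking a union of based loops representing a basis of $\pi_1(\Gamma_j)$, we get a finite connected subgraph $D_j\subseteq\Gamma_j$ that contains a cycle and has $-\chi(D_j)=r_j$. If $r_j=\infty$, we take finitely many of these loops and make $-\chi(D_j)$ as large as we wish. The preimage of $\bigcup D_j$ in $L$ is $H$-admissible, because a tree covering a graph with a cycle is infinite. ∎

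## 3. Proof of Theorems 1 and 2

Put $C=A\cap B$ and $n=|G:F|$. If $C$ is trivial or one of $A$, $B$ is cyclic, then the left-hand side of (1) is at most zero and there is nothing to prove. Otherwise, the three factors on the right are positive. If one of them is infinite, their product is at least $\max(\aleph_0,\operatorname{rank}(A))=|A|\ge\operatorname{rank}(C)$. So we assume that $C\ne1$ and that all three factors are finite.

Define a graph $L$ with edge set $G\times I$ as follows.

- For Theorem 1, let $\{x_i\}_{i\in I}$ be a basis of $F$. The vertex set is $G$, and the edge $(g,i)$ goes from $g$ to $gx_i$.
- For Theorem 2, the vertex set is $G\sqcup\bigsqcup_{i\in I}G/G_i$, and the edge $(g,i)$ goes from $g$ to $gG_i$.

In both cases $L$ is a forest with $n$ components, one for each coset $gF$, and each is a copy of the Cayley or Bass–Serre tree of $F$. The group $G$ acts on $L$ by left multiplication with trivial edge stabilisers. Each vertex stabiliser is trivial or, in Theorem 2, conjugate to some $G_i$. Hence $A$, $B$ and $C$ act freely.

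Choose a left-invariant order on $F$ and any linear order on $I$. Declare $(g,i)<(h,j)$ if $g^{-1}h$ is an element of $F$ greater than $1$, or if $g=h$ and $i<j$. This makes $L$ an ordered forest, and $G$ preserves the order.

Let $P\subseteq L$ be any $C$-admissible subforest. The forest $AP=\bigcup_{a\in A}aP$ is $A$-admissible, since $P/C$ maps onto $AP/A$ and every component of $AP$ contains a translate of a component of $P$. Likewise, $BP$ is $B$-admissible. By (2), an edge $e$ essential in $P$ is essential in both $AP$ and $BP$. So we have a map
$$
Ce\longmapsto(Ae,\,Be)
$$
from $C$-orbits of essential edges of $P$ to pairs of orbits of essential edges of $AP$ and $BP$. This map is injective: if $e'=ae=be$ with $a\in A$ and $b\in B$, then $a=b\in C$, because edge stabilisers are trivial. The counting lemma and then the rank lemma give
$$
-\chi(P/C)\le\bigl(-\chi(AP/A)\bigr)\cdot\bigl(-\chi(BP/B)\bigr)\le n^2(\operatorname{rank}(A)-1)(\operatorname{rank}(B)-1).
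$$
By the rank lemma, the supremum of the left-hand side over all $P$ is $n(\operatorname{rank}(C)-1)$. Dividing by $n$ proves (1). ∎

**Remark.** The same argument yields the strengthened inequality, which for $n=1$ includes the strengthened Hanna Neumann conjecture and in general is a special case of [KZ21]. Let $s_1,\dots,s_m$ lie in distinct double cosets $AsB$, and suppose that all groups $C_j=A\cap s_jBs_j^{-1}$ are nontrivial. Take $C_j$-admissible forests $P_j$, and replace $AP$ and $BP$ with $\bigcup_jAP_j$ and $\bigcup_jBs_j^{-1}P_j$. The map $(j,C_je)\mapsto(Ae,Bs_j^{-1}e)$ is again injective. Indeed, $e'=ae$ and $s_k^{-1}e'=bs_j^{-1}e$ imply $s_k=as_jb^{-1}$, whence $k=j$ and $a\in C_j$. The two lemmas now give
$$
\sum_{j=1}^m(\operatorname{rank}(C_j)-1)\le n(\operatorname{rank}(A)-1)(\operatorname{rank}(B)-1).
$$
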